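\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}_M}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}_M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\underline}

\title{Cyclotomic $p$-adic multi-zeta values and translates of iterated sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\"Unver proved that the cyclotomic $p$-adic multi-zeta values lie in the algebra generated by certain regularised limits of iterated sums. We give a short proof, for all depths and all levels $M$ prime to $p$. It rests on a translation of order $M$ on $\mathbb{Z}/M\times\mathbb{Z}_p$ which commutes with summation up to a constant. Using it, the differential equation of the frobenius is solved inside \"Unver's algebra by finite Fourier inversion.
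\end{abstract}

\maketitle

\section{Introduction}

The unipotent fundamental group of $\mathbb{G}_m\setminus\mu_M$ is a basic source of mixed Tate motives over the $M$-th cyclotomic field \cite{De}, \cite{DG}. Its complex periods are expressed by the series
$$
\sum_{0<n_1<\cdots<n_k}\frac{\zeta^{i_1n_1+\cdots+i_kn_k}}{n_1^{s_1}\cdots n_k^{s_k}},
$$
where $\zeta$ is a primitive $M$-th root of unity. At a prime $p\nmid M$ their counterparts are the \emph{cyclotomic $p$-adic multi-zeta values}, which are defined by the crystalline frobenius \cite{U1}, \cite{U2}. Let $\cZ$ be the $\mathbb{Q}(\zeta)$-algebra that they generate.

No series is visible in this definition. To obtain one, \"Unver \cite{U4} prescribes the $n_j$ modulo $p$, truncates the sum at $n_k<n$, regularises the resulting function of $n$, and takes a limit along $n=q^N$, where $q$ is the size of the residue field of $\mathbb{Q}_p(\zeta)$. Such limits generate a $\mathbb{Q}(\zeta)$-algebra $\cP$ (Definition \ref{def P}). Our purpose is to give a simpler proof of his main result, \cite[Theorem 1.1]{U4}.

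\begin{theorem}[\"Unver]\label{main}
For every $M\geq1$ and every prime $p\nmid M$, the algebra $\cZ$ is contained in $\cP$.
\end{theorem}

The idea is as follows. In $\mathbb{Z}/M\times\mathbb{Z}_p$ the sequence $q^N$ tends to $\ep=(1,0)$. The differential equation of the frobenius has $M$ unknown residues, and gives one equation for them at each of the $M$ multiples of $\ep$. These equations are solved by Fourier inversion. The obstacle is that $\cP$ is defined by limits at the single point $\ep$. We remove it by working with functions all of whose translates by multiples of $\ep$ are combinations of iterated sums. This property survives each step of the solution.

In \S2 we construct $\cP$ and prove this last assertion, Lemma \ref{key}. Lemma \ref{sum} and Proposition \ref{basis} are due to \"Unver, and we include short proofs of both. The proposition is needed only to make sense of the definition of $\cP$. In \S3 we deduce the theorem, quoting only the basic properties of the frobenius listed in \S3.1.

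We end with a comparison with earlier work. Computing with the differential equation on the complement of the residue discs of $\mu_M$ goes back to \cite[\S19.6]{De}, and the limits of Taylor coefficients that we use come from \cite{U1}, \cite{U2}. The case $M=1$ of the theorem is in \cite{U3}. The proof in \cite{U4} supplements the equation at $\ep$ by the value of the frobenius at $\infty$ and the residue relation there. It runs an induction on three statements, with a case analysis on words, and relies on an approximation theorem for rigid analytic functions from \cite[\S3]{U2}. Here the point $\infty$ plays no role, and Cauchy's inequality replaces the approximation theorem.

Taking the residues as the unknowns, and separating the contributions of the roots of unity, is the viewpoint of Jarossay \cite{J1}, \cite{J2}. In \cite{J1} he recovers an algorithm for these values, with formulas different from \"Unver's, by decomposing the overconvergent polylogarithms into iterated integrals and developing a regularisation of those integrals. We need neither step. For $M=1$, Furusho and Jarossay \cite{FJ} obtain a concise formula in terms of different, binomial, sums. They use the automorphism $z\mapsto z/(z-1)$, which does not preserve $\mathbb{G}_m\setminus\mu_M$ for $M>1$. What the present note adds is Lemma \ref{key} and the resulting proof.

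\section{Cyclotomic $p$-adic iterated sums and their translates}

Put $K=\mathbb{Q}_p(\zeta)$ and $\mathbb{N}=\{1,2,\dots\}$. Let $\iota(n)=n$, and for $f:\mathbb{N}\to K$ let
$$
(\Sigma f)(n)=\sum_{0<a<n}f(a).
$$
For $k$-tuples of integers $\ul s,\ul i,\ul m$ with $s_j\geq0$, $0\leq i_j<M$ and $0\leq m_j<p$, define
$$
\gamma(\ul s;\ul i;\ul m)(n)=\sum_{\substack{0<n_1<\cdots<n_k=n\\ n_j\equiv m_j\ (p)}}\frac{\zeta^{i_1n_1+\cdots+i_kn_k}}{n_1^{s_1}\cdots n_k^{s_k}},
\qquad
\sigma(\ul s;\ul i;\ul m)=\Sigma\gamma(\ul s;\ul i;\ul m).
$$

An \emph{$M$-power series function} is a function $\mathbb{N}\to K$ which on each class $n\equiv c\pmod{pM}$ is given by a power series in $n-c$ over $K$ with radius of convergence greater than $|p|$. These functions form a ring $\cF$.

Embed $\mathbb{Z}$ diagonally in $X=\mathbb{Z}/M\times\mathbb{Z}_p$. Then $\mathbb{N}$ is dense, and the closures of the classes modulo $pM$ are $pM$ disjoint discs covering $X$. We extend the elements of $\cF$ to $X$ by continuity. Their power series can be recentred at any point of the disc, so $\cF$ is stable under the translations of $X$. Since $q\equiv1\pmod M$, we have
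$$
\ep:=(1,0)=\lim_{N\to\infty}q^N .
$$
The function $\iota\in\cF$ is the projection to $\mathbb{Z}_p$. Its zeros are the points $l\ep$, for $0\leq l<M$, and $f/\iota\in\cF$ whenever $f\in\cF$ vanishes at all of them.

Let $L$ be the set of functions $\gamma(s;i;0)$ with $s\geq1$ and $0\leq i<M$. Such a function equals $\zeta^{in}n^{-s}$ if $p\mid n$, and $0$ otherwise. The characters of $\mathbb{Z}/M$ are a basis of the functions on $\mathbb{Z}/M$, so taking principal parts at the points $l\ep$ gives
\begin{equation}\label{polar}
\cF[1/\iota]=\cF\oplus\bigoplus_{x\in L}Kx .
\end{equation}

\begin{lemma}\label{sum}
If $f\in\cF$, then $\Sigma f\in\cF$.
\end{lemma}

\begin{proof}
We may assume that $f$ is supported on the class of one $c$, with $0<c\leq pM$. Write $f(c+pMj)=\sum_kb_kj^k$, where $|b_k|\rho^k\to0$ for some $\rho>1$. For $n$ in a fixed class modulo $pM$, the number of $j\geq0$ with $c+pMj<n$ is $t=(n-d)/pM$, for a fixed integer $d$. Thus
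$$
(\Sigma f)(n)=\sum_kb_k\,\frac{B_{k+1}(t)-B_{k+1}(0)}{k+1},
$$
where the $B_k$ are the Bernoulli polynomials. By the von Staudt--Clausen theorem, the coefficients of the $k$-th fraction have absolute value at most $p(k+1)$. As its degree is $k+1$, the sum is a power series in $t$ which converges for $|t|<\rho$.
\end{proof}

For words $v$ in the alphabet $L$, define $\sigma_v$ by $\sigma_\emptyset=1$ and $\sigma_{vx}=\Sigma(x\sigma_v)$. These are the $\sigma(\ul s;\ul i;\ul 0)$ with all $s_j\geq1$, written $\sigma_p(\ul s;\ul i)$ in \cite{U4}. Let $\cF_\sigma$ be their $\cF$-span. The next proof condenses that of \cite[\S2]{U4}, using the minimal relation argument of difference algebra; for related results see \cite{AS}.

\begin{proposition}\label{basis}
Every $\sigma(\ul s;\ul i;\ul m)$ lies in $\cF_\sigma$, and every $\gamma(\ul s;\ul i;\ul m)$ lies in $\cF_\sigma[1/\iota]$. The $\sigma_v$ are linearly independent over $\cF[1/\iota]$.
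\end{proposition}

\begin{proof}
The $\sigma$'s and $\gamma$'s are built from $1$ by alternately multiplying by an element of $\cF[1/\iota]$ and applying $\Sigma$. So for the first assertion it suffices to show that $\Sigma(f\sigma_v)\in\cF_\sigma$ for $f\in\cF[1/\iota]$. This holds by definition for $f\in L$, so by \eqref{polar} we may take $f\in\cF$. Then $F=\Sigma f\in\cF$, which settles the case $v=\emptyset$. Induction on the length of the word does the rest, since summation by parts gives
$$
\Sigma(f\sigma_{vx})=F\sigma_{vx}-\Sigma\big((F+f)x\sigma_v\big).
$$

The ring $\cF$ is a product of domains, one for each disc. Let $\cM$ be the product of their fraction fields. By Strassman's theorem, an element $a\in\cM$ has finitely many poles in $X$ and is determined by its values at large integers. Put $a^+(y)=a(y+1)$. Call a finitely supported family $(a_v)$ in $\cM$ a \emph{relation} if $\sum a_v(n)\sigma_v(n)=0$ for all large $n$. Replacing $n$ by $n+1$ turns it into the shifted relation
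$$
a'_v=a_v^++\sum_{x\in L}x\,a_{vx}^+ .
$$

Suppose that there is a non-zero relation. Choose one whose longest words have the least possible length $d$, and which has as few words of length $d$ as possible. Then $d\geq1$. Let $w$ be one of these words. We can arrange that $a_w=1$: multiply by an element of $\cM$ to make $a_w$ the characteristic function of one disc, and then add the next $pM-1$ shifts. This introduces no new word of length $\geq d$.

Now $(a'_v-a_v)$ does not involve $w$, so it is zero by minimality. For $v$ of length $d$ this says that $a_v^+=a_v$, so $a_v$ is constant. For $v$ equal to $w$ without its last letter, it then says that $a_v-a_v^+$ is a non-trivial $K$-linear combination of elements of $L$. Hence $a_v-a_v^+$ has exactly one pole on some progression $l\ep+\mathbb{Z}$. So $a_v$ has a first pole $y$ and a last pole $y'$ on this progression. But then $y-1$ and $y'$ are two different poles of $a_v-a_v^+$, a contradiction.
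\end{proof}

\begin{definition}[{\cite[Definitions 2.10 and 2.11]{U4}}]\label{def P}
Let $f=\sum f_v\sigma_v$, with $f_v\in\cF[1/\iota]$. Its \emph{regularisation} $\tilde f\in\cF$ is the first component of $f_\emptyset$ in \eqref{polar}. The algebra $\cP\subseteq K$ is generated over $\mathbb{Q}(\zeta)$ by the numbers
$$
\tilde f(\ep)=\lim_{N\to\infty}\tilde f(q^N),
$$
where $f$ runs through the $\sigma(\ul s;\ul i;\ul m)$ and the $\gamma(\ul s;\ul i;\ul m)$.
\end{definition}

Let $\cS$ be the $\cP$-span of the functions $\gamma(\ul s;\ul i;\ul m)$. By a \emph{periodic function} we mean a $\cP$-valued function of period $pM$. Equivalently, it is a $\cP$-linear combination of the depth one functions $\gamma(0;i;m)$. Clearly $\cS$ contains the periodic functions and is stable under multiplication by them and under division by $\iota$. It is also stable under $\Sigma$, because
$$
\sigma(\ul s;\ul i;\ul m)=\sum_{0\leq m<p}\gamma(\ul s,0;\ul i,0;\ul m,m).
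$$
Regularisation is $K$-linear and is the identity on $\cF$. Therefore
\begin{equation}\label{value}
f(\ep)\in\cP\qquad\text{for all }f\in\cS\cap\cF .
\end{equation}
We will use nothing else about it.

For $f\in\cF$ put $(\tau f)(y)=f(y+\ep)$, and let
$$
\cR=\{f\in\cF\ :\ \tau^lf\in\cS\text{ for all }l\in\mathbb{Z}\}.
$$
This is the largest $\tau$-stable subset of $\cS\cap\cF$, as $\tau^M=1$.

\begin{lemma}\label{key}
The set $\cR$ contains the periodic functions and is a module over them. Moreover, for $f\in\cR$:

{\rm (i)} $f(l\ep)\in\cP$ for all $l$;

{\rm (ii)} if $f(l\ep)=0$ for all $l$, then $f/\iota\in\cR$;

{\rm (iii)} $\Sigma f\in\cR$.
\end{lemma}

\begin{proof}
The first sentence holds because $\tau$ is a ring automorphism of $\cF$ which preserves the periodic functions. For (i), apply \eqref{value} to $\tau^{l-1}f$. In (ii) we have $f/\iota\in\cF$, and $\tau\iota=\iota$ gives $\tau^l(f/\iota)=(\tau^lf)/\iota\in\cS$.

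For (iii), note that $F=\Sigma f$ lies in $\cS\cap\cF$ by Lemma \ref{sum}. By continuity, $F(y+1)-F(y)=f(y)$ on all of $X$. Adding these equations for $y=\ep,\ep+1,\dots,\ep+n-1$, we find
$$
\tau(\Sigma f)=\Sigma(\tau f)+F(\ep)+f(\ep).
$$
Here $\tau f\in\cR$, and $F(\ep)+f(\ep)\in\cP$ by \eqref{value}. So the subset $\Sigma\cR+\cP$ of $\cS\cap\cF$ is $\tau$-stable, and hence lies in $\cR$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The frobenius and its differential equation}
For a non-commutative power series $\alpha$ in $e_0,\dots,e_M$ and a word $u$ in these letters, $\alpha[u]$ denotes the coefficient of $u$. The \emph{weight} of $u$ is its length.

The frobenius, applied to the canonical de Rham paths between the tangent vectors $1$ at $0$ and at the roots of unity, gives group-like series $g_1,\dots,g_M\in K\langle\langle e_0,\dots,e_M\rangle\rangle$ \cite[\S2.2.3]{U2}. The cyclotomic $p$-adic multi-zeta values are by definition the coefficients of $g=g_M$. With these base points $g[e_M]=0$. For $M=1$ this is on \cite[p.~140]{U1}, and the general case follows by functoriality for $\mathbb{G}_m\setminus\mu_M\subseteq\mathbb{G}_m\setminus\{1\}$. Since $g$ is group-like,
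\begin{equation}\label{norm}
g[e_M^w]=g[e_M]^w/w!=0\qquad(w\geq1).
\end{equation}

For $1\leq i\leq M$, put $A_i=g_i^{-1}e_ig_i$, and let $\xi_i$ be the $M$-th root of unity with $\xi_i^p=\zeta^{-i}$. The $\xi_i$ run through $\mu_M$. The lifting $z\mapsto z^p$ of the frobenius gives a series $G(z)$ in $e_0,\dots,e_M$ with $G(0)=1$, whose coefficients are rigid analytic on the affinoid $\mathbb{P}^1\setminus\bigcup_{\xi\in\mu_M}\{|z-\xi|<1\}$. The horizontality of the frobenius reads \cite[\S2.2.4, (2.2.10)]{U2}
\begin{equation}\label{ode}
dG=p(e_0G-Ge_0)\frac{dz}{z}+\sum_{i=1}^M\Big(e_iG\,d\log(1-\xi_i^pz^p)-p\,GA_i\,d\log(1-\xi_iz)\Big).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Write $G=\sum_{n\geq0}G_nz^n$, and let $G\{u\}$ be the function $n\mapsto G_n[u]$ on $\mathbb{N}$. An analytic function on an affinoid is bounded, and our affinoid contains the disc $|z|<1$. So $G\{u\}$ is bounded, by Cauchy's inequality. Multiplying \eqref{ode} by $z/(p\,dz)$ and taking the coefficient of $z^n$, for $n\geq1$, gives
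\begin{equation}\label{rec}
\frac np\,G_n=\sum_{i=1}^M\xi_i^nA_i+T_n,
\end{equation}
where
$$
T_n=e_0G_n-G_ne_0+\sum_{i=1}^M\Big(\sum_{0<a<n}\xi_i^{n-a}G_aA_i-\sum_{\substack{0\leq a<n\\ a\equiv n\ (p)}}\xi_i^{n-a}e_iG_a\Big).
$$

\begin{proposition}\label{adjoint}
For every word $u$, we have $G\{u\}\in\cR$ and $A_i[u]\in\cP$ for all $i$.
\end{proposition}

\begin{proof}
We use induction on the weight. For the empty word, $G\{u\}$ and the $A_i[u]$ are zero. Let $u$ be non-empty, and put $t(n)=T_n[u]$.

We claim that $t\in\cR$. Since the $A_i$ and the $G_a$ with $a>0$ have no constant term, $t$ involves $G\{v\}$ and $A_i[v]$ only for words $v$ shorter than $u$. The terms with $a=0$ are periodic in $n$. The factor $\xi_i^{n-a}$, with or without the condition $a\equiv n\ (p)$, is a finite sum of products of a periodic function of $n$ and a periodic function of $a$. So $t$ is obtained from elements of $\cR$ by addition, multiplication by periodic functions and $\Sigma$. Lemma \ref{key} gives the claim.

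By \eqref{rec}, the function
$$
f(n):=\frac np\,G_n[u]=\sum_{i=1}^M\xi_i^nA_i[u]+t(n)
$$
lies in $\cF$. Since $G\{u\}$ is bounded and $\iota(l\ep)=0$, we have $f(l\ep)=0$ for every $l$. This means that $\sum_i\xi_i^lA_i[u]=-t(l\ep)$, so by Fourier inversion
\begin{equation}\label{formula}
A_i[u]=-\frac1M\sum_{l=0}^{M-1}\xi_i^{-l}\,t(l\ep).
\end{equation}
This lies in $\cP$ by Lemma \ref{key}(i). Hence $f-t$ is a periodic function, and $f\in\cR$. Finally $G\{u\}=pf/\iota\in\cR$ by Lemma \ref{key}(ii).
\end{proof}

It remains to recover $g$ from $A_M$, which we do by rotating letters, as in \cite[\S3]{U4}. We show that $g[u]\in\cP$ by induction on the weight $w$ of $u$, starting from $g[\emptyset]=1$. Compare the coefficients of $e_Mu$ in $e_Mg=gA_M$. The series $A_M-e_M$ begins in weight at least two and has coefficients in $\cP$. So the induction hypothesis gives the congruence of elements of the additive group $K$
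$$
g[u]\equiv(ge_M)[e_Mu]\pmod{\cP}.
$$
If $u$ does not end in $e_M$, the right hand side is zero. If $u=u'e_M$, it is $g[e_Mu']$, so a final $e_M$ may be moved to the front. Repeating this, we reach a word which does not end in $e_M$, unless $u=e_M^w$. That case is \eqref{norm}. Thus every coefficient of $g$ lies in $\cP$, and Theorem \ref{main} is proved. \qed

\begin{remark}
The algebra $\cP$ entered the proof only through \eqref{value}. So $\cZ$ is contained in every $\mathbb{Q}(\zeta)$-subalgebra $P$ of $K$ with the following property: whenever a $P$-linear combination $f$ of the $\gamma(\ul s;\ul i;\ul m)$ is an $M$-power series function, $\lim_Nf(q^N)$ lies in $P$. In this form the theorem involves no regularisation, and its proof does not use Proposition \ref{basis}.
\end{remark}

\end{document}
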